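\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Li}{\mathcal{L}}
\newcommand{\psiq}{\psi_\Q}
\newcommand{\piq}{\pi_\Q}
\newcommand{\Ereg}{E^0_{\textnormal{reg}}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Simplicity of quiver $C^*$-algebras]{A Short Proof of the Simplicity Theorem for Topological Quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Muhly and Tomforde proved that the $C^*$-algebra of a topological quiver is simple if and only if the quiver is minimal and satisfies Condition~(L). We give a short proof of this theorem, and of the Cuntz-Krieger Uniqueness Theorem on which it rests, for arbitrary topological quivers. The proof starts from the universal property. It does not require adding tails, a topological description of the regular vertices, the classification of gauge-invariant ideals, Morita equivalence, or the Baire Category Theorem.
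\end{abstract}

\maketitle

\section{Introduction}

Whether the $C^*$-algebra of a directed graph is simple can be decided by looking at the graph: every loop must have an exit, and there must be no nontrivial saturated hereditary set of vertices. Criteria of this kind originate with Cuntz and Krieger \cite{CK}. Katsura \cite{Kat1, Kat3} obtained one for topological graphs, in which the vertices and edges form locally compact spaces and one of the two structure maps is a local homeomorphism. In a topological quiver this map is only required to be open, and its fibers carry measures that need not be atomic. Muhly and Tomforde showed that the criterion survives in this generality: $C^*(\Q)$ is simple if and only if $\Q$ is minimal and satisfies Condition~(L) \cite[Theorem~10.2]{MT}.

Their proof draws on most of the theory developed in \cite{MT}. The regular vertices are described topologically by means of continuous-trace algebras. A Cuntz-Krieger Uniqueness Theorem \cite[Theorem~6.16]{MT} is proved for quivers without sinks, using the analysis of the fixed-point algebra in \cite{FMR}, and is extended by adding tails. The gauge-invariant ideals are then classified with the help of relative quiver algebras, and Condition~(K) is used to show that there are no other ideals. For the necessity of Condition~(L), a Baire category argument leads to an ideal that is Morita equivalent to an algebra of the form $C(\T) \otimes M_n(\C) \otimes C_0(U)$.

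Later work has placed these results in wider settings. Carlsen, Kwa\'sniewski, and Ortega \cite{CKO} obtain uniqueness and simplicity theorems that cover quivers, by constructing a graph dual to a $C^*$-correspondence from the multiplicities of induced representations. Ery\"uzl\"u Paulovicks and Tomforde \cite{ET} abstract the uniqueness argument of \cite{MT} to correspondences with injective left action, again relying on \cite{FMR}. Mukohara and Suzuki \cite{MuSu} characterize simplicity for a large class of full correspondences with injective left action, through a crossed product decomposition and proper outerness.

Our purpose is to prove the simplicity and uniqueness theorems of \cite{MT}, with no added hypotheses, directly from the definitions. The savings come from three sources. First, all that we need to know about a regular vertex can be read off from one function that peaks there. Second, a single construction attaches a representation to a set $S$ of vertices. Taking $S$ to be all the vertices shows that $C_0(E^0)$ embeds in $C^*(\Q)$; taking the complement of a saturated hereditary set shows that minimality is necessary; and taking the vertices of one loop shows that Condition~(L) is necessary. Third, in the uniqueness theorem we begin by finding a function on $E^0$ in the closure of $\Phi(\I)$, where $\I$ is the ideal in question and $\Phi$ is the gauge expectation. Only this function has to survive the compression that follows. We therefore never compute the norm of a general element of the fixed-point algebra, and sinks become the easy case.

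Several ingredients are borrowed. The induction in Lemma~\ref{core} is essentially the one in Kakariadis's proof of the Gauge-Invariant Uniqueness Theorem \cite{Kak}, which builds on \cite[Proposition~3.3]{Kat2}, and passing from $\I$ to $\Phi(\I)$ is a familiar device for crossed products. Compressing along an aperiodic path goes back to \cite{CK}; our Lemmas~\ref{path} and~\ref{compress} are reduced forms of the arguments with nonreturning paths in \cite[\S5]{Kat1} and \cite[\S6]{MT}. The construction in Proposition~\ref{rep} is an instance of the isometric dilation of Muhly and Solel \cite[\S3]{MS}. The sets to which we apply it are the analogues of Katsura's negatively invariant sets \cite[\S2]{Kat3}, and related representations of topological graphs appear in \cite[\S12]{Kat3}. All of these steps are proved here in full. Beyond textbook facts on $C^*$-algebras and Hilbert modules, we quote only what is needed to define $C^*(\Q)$.

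We fix the definitions in \S\ref{prelim-sec} and construct the representations in \S\ref{rep-sec}. The Cuntz-Krieger Uniqueness Theorem is proved in \S\ref{CK-sec}, and the simplicity theorem in \S\ref{simple-sec}.

\medskip

\noindent \textbf{Notation and Conventions:} Edges are directed as in \cite{MT}. Ideals are closed and two-sided. For an open set $U \subseteq E^0$ we regard $C_0(U)$ as the ideal of functions in $C_0(E^0)$ that vanish off $U$. Our reference for Hilbert modules is \cite{Lan}; in particular, $\K(X) \subseteq \Li(X)$ is the closed span of the operators $\Theta_{\xi,\eta} : \zeta \mapsto \xi \langle \eta, \zeta \rangle$.

\section{Preliminaries} \label{prelim-sec}

\begin{definition}
A \emph{topological quiver} $\Q = (E^0,E^1,r,s,\lambda)$ has second countable locally compact Hausdorff spaces $E^0$ of vertices and $E^1$ of edges, continuous maps $r,s : E^1 \to E^0$ with $r$ open, and Radon measures $\lambda_v$ on $E^1$, for $v \in E^0$, such that $\supp \lambda_v = r^{-1}(v)$ and $v \mapsto \int \xi \, d\lambda_v$ belongs to $C_c(E^0)$ whenever $\xi \in C_c(E^1)$.

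Put $A := C_0(E^0)$. The $C^*$-correspondence $X$ of $\Q$ is the completion of $C_c(E^1)$ for the operations
$$(f \xi g)(e) := f(s(e)) \, \xi(e) \, g(r(e)), \qquad \langle \xi, \eta \rangle (v) := \int \overline{\xi(e)} \eta(e) \, d\lambda_v(e),$$
where $f,g \in A$. The left action is denoted by $\phi : A \to \Li(X)$. It is injective, hence isometric, on the ideal
$$J_X := \{ f \in A : \phi(f) \in \K(X) \text{ and } hf = 0 \text{ for all } h \in \ker \phi \}.$$
The \emph{regular} vertices are the points of the open set $\Ereg$ with $J_X = C_0(\Ereg)$.
\end{definition}

\begin{definition}
A \emph{Toeplitz representation} $(\psi,\pi)$ of $X$ in a $C^*$-algebra consists of a linear map $\psi$ on $X$ and a $*$-homomorphism $\pi$ on $A$ with
$$\psi(\xi)^*\psi(\eta) = \pi(\langle \xi,\eta \rangle), \qquad \psi(f\xi) = \pi(f)\psi(\xi), \qquad \psi(\xi f) = \psi(\xi)\pi(f).$$
It determines a $*$-homomorphism $\pi^{(1)}$ on $\K(X)$ with $\pi^{(1)}(\Theta_{\xi,\eta}) = \psi(\xi)\psi(\eta)^*$ \cite[Lemma~2.2]{KPW}, and then $\pi^{(1)}(T)\psi(\xi) = \psi(T\xi)$. The representation is \emph{coisometric on $J_X$} if $\pi(f) = \pi^{(1)}(\phi(f))$ for $f \in J_X$. The algebra $C^*(\Q)$ is generated by a universal such representation $(\psiq,\piq)$, which exists by \cite[Proposition~1.3]{FMR}.
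\end{definition}

\begin{definition}
A \emph{path} of length $n \geq 1$ is a string of edges $e_1 \ldots e_n$ with $r(e_i) = s(e_{i+1})$ for $i<n$; it starts at $s(e_1)$ and ends at $r(e_n)$. If these two vertices coincide, the path is a \emph{loop} with \emph{base point} $s(e_1)$. An \emph{exit} of the loop is an edge $e$ such that $s(e) = s(e_j)$ and $e \neq e_j$ for some $j$. Let $L_\infty$ be the set of base points of loops without exits. Then $\Q$ satisfies \emph{Condition~(L)} if $L_\infty$ has empty interior.
\end{definition}

\begin{definition}
A set $U \subseteq E^0$ is \emph{hereditary} if $r(s^{-1}(U)) \subseteq U$. A hereditary set $U$ is \emph{saturated} if it contains each regular vertex $v$ with $r(s^{-1}(v)) \subseteq U$. The quiver is \emph{minimal} if it has no saturated hereditary open sets other than $\emptyset$ and $E^0$. We say that $v$ \emph{emits an edge into} a set $S$ if $r(s^{-1}(v))$ meets $S$.
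\end{definition}

For an open set $V \subseteq E^0$ let $V_0 := V$ and $V_{n+1} := r(s^{-1}(V_n))$. For $n \geq 1$, the set $V_n$ consists of the endpoints of the paths of length $n$ that start in $V$, and it is open because $r$ is open. The formula for the inner product gives
\begin{equation} \label{push}
\langle \xi, f \eta \rangle \in C_0(V_1) \qquad \text{for $f \in C_0(V)$ and $\xi, \eta \in X$.}
\end{equation}
Since $e \in \supp \lambda_{r(e)}$, it also shows that for $0 \leq f \in A$ and $\xi \in C_c(E^1)$,
\begin{equation} \label{positive}
f(s(e)) \, \xi(e) \neq 0 \quad \Longrightarrow \quad \langle \xi, f\xi \rangle (r(e)) > 0.
\end{equation}

If $A$ is represented on a Hilbert space $H$, the interior tensor product $X \otimes H$ is a Hilbert space with $\langle \xi \otimes h, \eta \otimes h' \rangle = \langle h, \langle \xi,\eta \rangle h' \rangle$. The algebra $\Li(X)$ acts on it by $T \mapsto T \otimes 1$, and $A$ acts through $\phi$. For any set $S \subseteq E^0$, let $A$ act on $\ell^2(S)$ by $f\delta_w = f(w)\delta_w$. The map $\xi \otimes \delta_w \mapsto \xi|_{r^{-1}(w)}$ then gives an identification
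\begin{equation} \label{fibers}
X \otimes \ell^2(S) = \bigoplus_{w \in S} L^2(r^{-1}(w), \lambda_w).
\end{equation}
We view the vectors of this space as functions on $r^{-1}(S)$, so that $f \in A$ acts as multiplication by $f \circ s$.

\section{Representations associated to Sets of Vertices} \label{rep-sec}

A \emph{peak function} at a regular vertex $v$ is an $f \in J_X$ with $0 \leq f \leq 1$ and $f^{-1}(1) = \{ v \}$. Peak functions exist because $E^0$ is locally compact and metrizable and $\Ereg$ is open.

\begin{lemma} \label{peak}
Let $v$ be a regular vertex and let $f$ be a peak function at $v$.
\begin{enumerate}
\item[(a)] If $v$ emits no edge into the closed set $F \subseteq E^0$, then $\langle f^n\xi, f^n\xi \rangle \to 0$ uniformly on $F$ for each $\xi \in C_c(E^1)$.
\item[(b)] The vertex $v$ emits at least one edge.
\item[(c)] If $s(e) = v$, then $\lambda_{r(e)}(s^{-1}(v)) > 0$.
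\end{enumerate}
\end{lemma}

\begin{proof}
(a) On the compact set $\supp \xi \cap r^{-1}(F)$ the function $f \circ s$ is bounded by a constant $c<1$. Hence $\langle f^n\xi, f^n\xi \rangle \leq c^{2n} \| \xi \|^2$ on $F$.

(b) Otherwise (a) applies with $F = E^0$, so $f^n\xi \to 0$ for all $\xi \in C_c(E^1)$. Then $\phi(f)^n T \to 0$ for all $T \in \K(X)$. This fails for $T = \phi(f)$, because $\| \phi(f^{n+1}) \| = \| f^{n+1} \| = 1$.

(c) Let $w := r(e)$. Each $\Theta_{\xi,\eta}$ acts on $X \otimes \ell^2(\{ w \}) = L^2(r^{-1}(w),\lambda_w)$ with rank at most one, so multiplication by $f \circ s$ is a compact positive operator on this space. Its norm is $1$, since $e \in \supp \lambda_w$. It therefore has an eigenvector with eigenvalue $1$, and this vector vanishes almost everywhere off $s^{-1}(v)$.
\end{proof}

\begin{proposition} \label{rep}
Let $S \subseteq E^0$, and suppose that every regular vertex in $S$ emits an edge into $S$. Then $C^*(\Q)$ has a representation $\rho_S$ on a Hilbert space $\ell^2(S) \oplus H'$ such that $\pi := \rho_S \circ \piq$ has the following properties.
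\begin{enumerate}
\item[(a)] $\pi(f)\delta_v = f(v)\delta_v$ for all $f \in A$ and $v \in S$.
\item[(b)] Let $U$ be a hereditary open set. If $Z := s^{-1}(U) \cap r^{-1}(S)$ is finite and $s$ maps $Z$ injectively into $S$, then $\pi(C_0(U))H' = 0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $R$ be the set of $v \in S$ such that $\lambda_w(s^{-1}(v)) > 0$ for some $w \in S$. By Lemma~\ref{peak}(c), $R$ contains every regular vertex of $S$. For $v \in R$, use \eqref{fibers} to choose a unit vector $\eta_v \in X \otimes \ell^2(S)$ that vanishes off $s^{-1}(v)$. These vectors are orthonormal and satisfy $f\eta_v = f(v)\eta_v$. Identifying $\eta_v$ with $\delta_v$, we obtain a decomposition
$$X \otimes \ell^2(S) = \ell^2(R) \oplus D_0$$
of representations of $A$. Put $D_{n+1} := X \otimes D_n$ and $H' := \bigoplus_{n \geq 0} D_n$, and let $\pi$ be the representation of $A$ on $H := \ell^2(S) \oplus H'$. Then, as representations of $A$,
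$$X \otimes H = (\ell^2(R) \oplus D_0) \oplus D_1 \oplus D_2 \oplus \cdots = H \ominus \ell^2(S \setminus R).$$
Consequently $\psi(\xi)h := \xi \otimes h$ defines a Toeplitz representation $(\psi,\pi)$ on $H$. For $f \in J_X$ the operators $\pi^{(1)}(\phi(f))$ and $\pi(f)$ agree on $\psi(X)H$. Both vanish on its orthogonal complement $\ell^2(S \setminus R)$: the first because every $\psi(\eta)^*$ does, and the second because $S \setminus R$ contains no regular vertex. So $(\psi,\pi)$ is coisometric on $J_X$ and induces a representation $\rho_S$ satisfying (a).

In the situation of (b), each $e \in Z$ is isolated in $r^{-1}(r(e))$, since the open set $s^{-1}(U)$ meets this fiber in a finite set. Thus $e$ is an atom of $\lambda_{r(e)}$, and $s(e) \in R$. As $e$ is the only edge that $s(e)$ emits into $S$, the vector $\eta_{s(e)}$ is a multiple of the indicator function of $\{ e \}$. Now $C_0(U)$ maps $X \otimes \ell^2(S)$ into the functions supported on $Z$, and we have just seen that these lie in $\ell^2(R)$. Since $D_0$ is invariant, $C_0(U)D_0 = 0$. Finally, if $C_0(U)D_n = 0$, then for $g \in C_0(U)$, $\xi \in X$, and $h \in D_n$ we have
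$$\| g\xi \otimes h \|^2 = \langle h, \langle \xi, |g|^2\xi \rangle h \rangle = 0$$
by \eqref{push}, because $U_1 \subseteq U$. Hence $C_0(U)D_{n+1} = 0$, and (b) follows by induction.
\end{proof}

\begin{corollary} \label{injective}
The map $\piq$ is injective, and so $\psiq$ is isometric.
\end{corollary}

\begin{proof}
By Lemma~\ref{peak}(b) we may take $S = E^0$ in Proposition~\ref{rep}(a).
\end{proof}

\section{The Cuntz-Krieger Uniqueness Theorem} \label{CK-sec}

From now on we use Corollary~\ref{injective} to regard $A$ and $X$ as subspaces of $C^*(\Q)$. All products are taken in $C^*(\Q)$; for instance, $\xi^*\eta = \langle \xi,\eta \rangle$. Let $X^0 := A$, and let $X^n$ be the closed span of the products of $n$ elements of $X$. Then $X^pX^q \subseteq X^{p+q}$, and $(X^q)^*X^p \subseteq X^{p-q}$ when $p \geq q$. A \emph{monomial of type $(p,q)$} is an element $\mu\nu^*$ with $\mu \in X^p$ and $\nu \in X^q$. These inclusions show that the monomials span a dense $*$-subalgebra of $C^*(\Q)$.

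If $e_1 \ldots e_n$ is a path, $g \in A$ is nonzero at $s(e_1)$, and each $\xi_i \in C_c(E^1)$ is nonzero at $e_i$, then $n$ applications of \eqref{positive} give
\begin{equation} \label{nonzero}
(\zeta^*\zeta)(r(e_n)) > 0, \qquad \text{where } \zeta := g\xi_1 \cdots \xi_n.
\end{equation}

The universal property provides the gauge action $\gamma$ of $\T$, which fixes $A$ and satisfies $\gamma_z(\xi) = z\xi$ for $\xi \in X$. The average $\Phi(x) := \int_\T \gamma_z(x) \, dz$ is a faithful conditional expectation onto the fixed-point algebra $C^*(\Q)^\gamma$. It fixes the monomials with $p=q$ and annihilates the others.

\begin{lemma} \label{core}
If $\I$ is a nonzero ideal of $C^*(\Q)$, then $\overline{\Phi(\I)} \cap A$ is a nonzero ideal of $A$.
\end{lemma}

\begin{proof}
The space $M := \overline{\Phi(\I)}$ is an ideal of $C^*(\Q)^\gamma$, and it is nonzero because $\Phi$ is faithful. For $\xi \in X$ we have $\xi^*\Phi(x)\xi = \Phi(\xi^*x\xi)$, so $\xi^*M\xi \subseteq M$.

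Let $G_n$ be the closed span of the monomials of type $(p,p)$ with $1 \leq p \leq n$, and let $G_0 := 0$. Then $G_n$ is a $C^*$-algebra with $AG_n \subseteq G_n$, so $B_n := A + G_n$ is a $C^*$-algebra too. The increasing union of the $B_n$ is dense in $C^*(\Q)^\gamma$. The quotient map by $M$ cannot be isometric on this union, so there is a least $n$ with $M \cap B_n \neq 0$. We must show that $n=0$.

Suppose that $n \geq 1$, and take a nonzero $b = a - c \in M$ with $a \in A$ and $c \in G_n$. For $\xi \in X$ we have $\xi^*b^*b\xi \in M \cap B_{n-1} = 0$. Hence $bX = 0$ and $bG_1 = 0$. Let $(u_i)$ be an approximate unit for $G_1$. Since $\xi\xi^* \in G_1$, we have $u_i\xi \to \xi$ for every $\xi \in X$, and therefore
$$c = \lim_i cu_i = \lim_i au_i \in G_1.$$
Thus $c = \piq^{(1)}(T)$ for some $T \in \K(X)$, and $bX = 0$ says that $\phi(a) = T$. If $h \in \ker\phi$, then $hc = 0$, so $ha = hb \in M \cap A = 0$. It follows that $a \in J_X$. But then $b = a - \piq^{(1)}(\phi(a)) = 0$, a contradiction.
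\end{proof}

\begin{lemma} \label{path}
Suppose that $\Q$ satisfies Condition~(L). Let $N \geq 1$, and let $V \subseteq E^0$ be an open set with $V_n \neq \emptyset$ for all $n$. Then there is a path $e_1 \ldots e_m$ starting in $V$ such that, for each $k \in \{ 1, \ldots, N \}$, we have $e_i \neq e_{i+k}$ for some $i$ with $N < i \leq m-k$.
\end{lemma}

\begin{proof}
Put $P := N!$. It is enough to find a path starting in $V$ with $e_j \neq e_{j+P}$ for some $j>N$, since then two consecutive terms of $e_j, e_{j+k}, e_{j+2k}, \ldots, e_{j+P}$ differ.

Let $n := N+1+P$. By Condition~(L) the nonempty open set $V_n$ contains a vertex $w \notin L_\infty$. Choose a path $e_1 \ldots e_n$ from $V$ to $w$. If $e_{N+1} \neq e_n$, we are done. Otherwise $e_{N+2} \ldots e_n$ is a loop of length $P$ based at $w$, so it has an exit $e$, say with $s(e) = s(e_j)$ and $e \neq e_j$, where $N+2 \leq j \leq n$. The path
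$$(e_1 \ldots e_n)(e_{N+2} \ldots e_{j-1}) \, e,$$
whose middle block is empty if $j = N+2$, has $e_j$ in position $j$ and $e$ in position $j+P$.
\end{proof}

\begin{lemma} \label{compress}
Suppose that $\Q$ satisfies Condition~(L). Let $N \geq 1$, and let $g \in A$ be positive and nonzero. Then there are $m \geq 0$ and a nonzero $\zeta \in gX^m$ such that $\zeta^*y\zeta = 0$ for every monomial $y$ of type $(p,q)$ with $p \neq q$ and $p,q \leq N$.
\end{lemma}

\begin{proof}
By taking adjoints, we need only consider monomials $y = \mu\nu^*$ with $k := p-q > 0$.

Suppose first that $gX^n = 0$ for some $n$, and hence for all larger $n$. Let $m$ be the largest integer with $gX^m \neq 0$, and take any nonzero $\zeta \in gX^m$. If $q>m$, then $g\nu = 0$, so $y\zeta = 0$. If $q \leq m$, then $gy\zeta \in gX^{m+k} = 0$. In both cases $\zeta^*y\zeta = 0$.

Now suppose that $gX^n \neq 0$ for all $n$, and put $V := \{ v : g(v) > 0 \}$. By \eqref{push} we have $(X^n)^*g^2X^n \subseteq C_0(V_n)$, so every $V_n$ is nonempty. Let $e_1 \ldots e_m$ be the path given by Lemma~\ref{path}. Choose $\xi_i \in C_c(E^1)$ with $\xi_i(e_i) \neq 0$, in such a way that $\xi_i$ and $\xi_j$ have disjoint supports whenever $e_i \neq e_j$. Set $\zeta_i := g\xi_1 \cdots \xi_i \in X^i$ and $\zeta := \zeta_m$. Then $\zeta \neq 0$ by \eqref{nonzero}. Given $y$, pick $i>N$ with $e_i \neq e_{i+k}$. Since $q \leq i-1$, we have $y\zeta_{i-1} \in X^{i+k-1}$, and so $a := \zeta_{i+k-1}^* \, y \, \zeta_{i-1}$ lies in $A$. Because the supports of $\xi_i$ and $\xi_{i+k}$ are disjoint,
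$$\zeta_{i+k}^* \, y \, \zeta_i = \langle \xi_{i+k}, a\xi_i \rangle = 0.$$
The left side is a factor of $\zeta^*y\zeta$, which is therefore zero.
\end{proof}

\begin{theorem}[Cuntz-Krieger Uniqueness, {\cite[Theorem~6.16]{MT}}] \label{CK-thm}
Let $\Q$ be a topological quiver satisfying Condition~(L). If a $*$-homomorphism $\rho$ from $C^*(\Q)$ to a $C^*$-algebra is injective on $A$, then it is injective.
\end{theorem}

\begin{proof}
Suppose that $\I := \ker\rho$ is nonzero. By Lemma~\ref{core} there is a positive $f \in \overline{\Phi(\I)} \cap A$ with $\| f \| = 1$. Choose $x \in \I$ with $\| f - \Phi(x) \| < 1/6$, and a finite sum of monomials $x'$ with $\| x - x' \| < 1/6$. For some $N \geq 1$, the element $y := x' - \Phi(x')$ is a sum of monomials of types $(p,q)$ with $p \neq q$ and $p,q \leq N$. Moreover,
$$\| f + y - x \| \leq \| f - \Phi(x) \| + \| \Phi(x - x') \| + \| x' - x \| < 1/2.$$
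Apply Lemma~\ref{compress} to $g := \max(f - 1/2, 0)$, and scale the resulting $\zeta \in gX^m$ to have norm $1$. Then $\zeta^*y\zeta = 0$ and $\zeta^*f\zeta \in A$. Also $\zeta^*f\zeta \geq \zeta^*\zeta/2$, because $gfg \geq g^2/2$. Since $\rho$ is isometric on $A$ and $\rho(x) = 0$, we reach the contradiction
\[
1/2 \leq \| \zeta^*f\zeta \| = \| \rho(\zeta^*f\zeta) \| = \| \rho(\zeta^*(f+y-x)\zeta) \| < 1/2. \qedhere
\]
\end{proof}

\section{Simplicity of Quiver $C^*$-algebras} \label{simple-sec}

\begin{theorem}[{\cite[Theorem~10.2]{MT}}] \label{simple-thm}
For a topological quiver $\Q$, the following are equivalent:
\begin{enumerate}
\item $C^*(\Q)$ is simple;
\item $\Q$ is minimal and satisfies Condition~(L).
\end{enumerate}
\end{theorem}

One more lemma is required. Its statement is contained in \cite[\S8]{MT}, but peak functions allow a direct proof.

\begin{lemma} \label{sat-her}
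Let $\I$ be an ideal of $C^*(\Q)$, and let $U$ be the open set with $\I \cap A = C_0(U)$. Then $U$ is hereditary and saturated.
\end{lemma}

\begin{proof}
If $s(e) \in U$, choose a positive $f \in C_0(U)$ and $\xi \in C_c(E^1)$ with $f(s(e))\xi(e) \neq 0$. By \eqref{positive} the function $\xi^*f\xi \in \I \cap A$ is nonzero at $r(e)$, so $r(e) \in U$.

Next let $v$ be a regular vertex that emits no edge into $F := E^0 \setminus U$, and let $f$ be a peak function at $v$. The quotient map $\rho : C^*(\Q) \to C^*(\Q)/\I$ satisfies $\| \rho(a) \| = \| a|_F \|_\infty$ for $a \in A$. Hence Lemma~\ref{peak}(a) gives $\rho(f^n\xi) \to 0$ for all $\xi \in C_c(E^1)$. Since $f = \piq^{(1)}(\phi(f))$ is a limit of sums of elements $\xi\eta^*$ with $\xi,\eta \in C_c(E^1)$, and $\| f^n \| \leq 1$, it follows that $\rho(f^{n+1}) \to 0$. Thus $f^{n+1} \to 0$ on $F$. As $f(v) = 1$, we conclude that $v \in U$.
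\end{proof}

\begin{proof}[Proof of Theorem~\ref{simple-thm}]
Assume (2), and let $\I$ be a nonzero ideal. Theorem~\ref{CK-thm} shows that $\I \cap A \neq 0$, so $A \subseteq \I$ by Lemma~\ref{sat-her} and minimality. Each $\xi \in X$ then satisfies $\xi^*\xi \in \I$, and hence lies in $\I$. Therefore $\I = C^*(\Q)$.

Now assume (1). Whenever Proposition~\ref{rep} applies to a nonempty set $S$, the representation $\rho_S$ is nonzero by part~(a), and so it is faithful.

Let $U \neq E^0$ be a saturated hereditary open set. Saturation says exactly that Proposition~\ref{rep} applies to $S := E^0 \setminus U$, and $s^{-1}(U) \cap r^{-1}(S)$ is empty because $U$ is hereditary. Parts (a) and (b) give $\rho_S(C_0(U)) = 0$, so $U = \emptyset$. Thus $\Q$ is minimal.

Finally, suppose that the interior $U$ of $L_\infty$ contains a vertex $v$. Every vertex on a loop without exits emits exactly one edge and belongs to $L_\infty$. So $L_\infty$ is hereditary, and since $r(s^{-1}(U))$ is open, $U$ is hereditary as well. Let $e_1 \ldots e_n$ be a loop without exits based at $v$, and put $S := \{ s(e_1), \ldots, s(e_n) \}$. Each vertex of $S$ emits exactly one edge, and this edge ends in $S$, so Proposition~\ref{rep} applies. If $e \in Z := s^{-1}(U) \cap r^{-1}(S)$, then $s(e) \in L_\infty$, so $e$ lies on a loop. This loop passes through $r(e) \in S$ and can never leave $S$, whence $s(e) \in S$. It follows that $s$ maps $Z$ injectively into the finite set $S$, and part~(b) is available.

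Choose $g \in C_0(U)$ with $g(v) = 1$ and $g = 0$ on $S \setminus \{ v \}$. By parts (a) and (b), $\rho_S(g)$ is the rank-one projection onto $\C\delta_v$. Since $\rho_S$ is faithful, $g \, C^*(\Q) \, g \subseteq \C g$. Take $\xi_i \in C_c(E^1)$ with $\xi_i(e_i) \neq 0$, and let $b := g\xi_1 \cdots \xi_n g$. Then $b \in \C g$ is fixed by the gauge action, while $\gamma_z(b) = z^nb$ for all $z \in \T$. Hence $b = 0$. But $(b^*b)(v) > 0$ by \eqref{nonzero}. This contradiction shows that $\Q$ satisfies Condition~(L).
\end{proof}

\begin{thebibliography}{99}

\bibitem{CKO}
T.~M.~Carlsen, B.~K.~Kwa\'sniewski, and E.~Ortega, \emph{Topological freeness for $C^*$-correspondences}, J. Math. Anal. Appl. \textbf{473} (2019), 749--785.

\bibitem{CK}
J.~Cuntz and W.~Krieger, \emph{A class of $C^*$-algebras and topological Markov chains}, Invent. Math. \textbf{56} (1980), 251--268.

\bibitem{ET}
M.~Ery\"uzl\"u Paulovicks and M.~Tomforde, \emph{A Cuntz-Krieger uniqueness theorem for Cuntz-Pimsner algebras}, arXiv:2212.00248.

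\bibitem{FMR}
N.~J.~Fowler, P.~S.~Muhly, and I.~Raeburn, \emph{Representations of Cuntz-Pimsner algebras}, Indiana Univ. Math. J. \textbf{52} (2003), 569--605.

\bibitem{KPW}
T.~Kajiwara, C.~Pinzari, and Y.~Watatani, \emph{Ideal structure and simplicity of the $C^*$-algebras generated by Hilbert bimodules}, J. Funct. Anal. \textbf{159} (1998), 295--322.

\bibitem{Kak}
E.~T.~A.~Kakariadis, \emph{A note on the gauge invariant uniqueness theorem for $C^*$-correspondences}, Israel J. Math. \textbf{215} (2016), 513--521.

\bibitem{Kat1}
T.~Katsura, \emph{A class of $C^*$-algebras generalizing both graph algebras and homeomorphism $C^*$-algebras I, fundamental results}, Trans. Amer. Math. Soc. \textbf{356} (2004), 4287--4322.

\bibitem{Kat2}
T.~Katsura, \emph{On $C^*$-algebras associated with $C^*$-correspondences}, J. Funct. Anal. \textbf{217} (2004), 366--401.

\bibitem{Kat3}
T.~Katsura, \emph{A class of $C^*$-algebras generalizing both graph algebras and homeomorphism $C^*$-algebras III, ideal structures}, Ergodic Theory Dynam. Systems \textbf{26} (2006), 1805--1854.

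\bibitem{Lan}
E.~C.~Lance, \emph{Hilbert $C^*$-modules: A toolkit for operator algebraists}, London Math. Soc. Lecture Note Series, vol.~210, Cambridge University Press, 1995.

\bibitem{MS}
P.~S.~Muhly and B.~Solel, \emph{Tensor algebras over $C^*$-correspondences: representations, dilations, and $C^*$-envelopes}, J. Funct. Anal. \textbf{158} (1998), 389--457.

\bibitem{MT}
P.~S.~Muhly and M.~Tomforde, \emph{Topological quivers}, Internat. J. Math. \textbf{16} (2005), 693--755; arXiv:math/0312109.

\bibitem{MuSu}
M.~Mukohara and Y.~Suzuki, \emph{Stabilization theorem and symmetric structure of Cuntz-Pimsner algebras}, arXiv:2605.21128.

\end{thebibliography}

\end{document}
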